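\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\NOR}{{\rm NOR}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\Then}{\underline{Then}}

\title{Semi-saturated filters on successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Set theory, normal filters, semi-saturation, precipitousness,
club filter, Galvin--Hajnal rank, uniform indiscernibles}

\begin{document}

\begin{abstract}
We prove in ZFC that a semi-saturated normal filter on $\mu^+$ concentrates
on the ordinals of cofinality $\aleph_0$ or $\cf(\mu)$. Hence the club filter
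on a successor cardinal $\mu^+\ge\aleph_3$ is never semi-saturated. This was
known above $\beth_\omega$, and when $2^\mu=\mu^+$. We then consider
$\aleph_2$, and deduce that if there is a measurable cardinal, at most one
successor cardinal has a semi-saturated club filter.
\end{abstract}

\maketitle

\noindent\underline{Annotated Content}
\medskip

\S 1. {\bf Semi-saturation: a necessary condition}

[Let $D$ be a normal filter on $\lambda=\mu^+$ concentrating on ordinals whose
cofinality is uncountable and different from $\cf(\mu)$. We show that forcing
with the normal extensions of $D$ always gives an ill-founded ultrapower. No
cardinal arithmetic is assumed. So Shelah's theorem that the club filter on a
successor cardinal above $\beth_\omega$ is not semi-saturated holds from
$\aleph_3$ on. The exception $\cf(\mu)$ cannot be removed.]
\medskip

\S 2. {\bf On the club filter on $\aleph_2$}

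[Assume there is a measurable cardinal. By Woodin, semi-saturation of the club
filter on $\aleph_1$ implies that the second uniform indiscernible $u_2$ is
$\aleph_2$. We show that semi-saturation of the club filter on $\aleph_2$
implies $u_2<\aleph_2$. We do not decide the case of $\aleph_2$ in ZFC.]

\section{Semi-saturation: a necessary condition}

Semi-saturation was introduced by Woodin \cite{W}. For earlier results see
\cite[\S 2]{Sh755}, \cite{Sh922} and Remark \ref{history} below.

Filters are proper. A normal filter on $\lambda$ contains the co-bounded sets,
so it is $\lambda$-complete and extends the club filter $D_\lambda$. We write
$D^+$ for the family of $D$-positive sets, $D+A$ for the filter generated by
$D\cup\{A\}$, and $S^\lambda_\kappa$ for $\{\delta<\lambda:\cf(\delta)=\kappa\}$.

\begin{definition}
\label{semi}
Let $D$ be a normal filter on a regular uncountable cardinal $\lambda$.
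\begin{enumerate}
\item An ultrafilter $U$ of the Boolean algebra $\mathcal P(\lambda)^V$,
possibly lying in a generic extension, is \emph{$V$-normal} if it has no bounded
member, and every $f\in V$ which is regressive on a member of $U$ is constant on
a member of $U$. The ultrapower $V^\lambda/U$ is formed using the functions in
$V$.
\item $D$ is \emph{semi-saturated} if, in every set generic extension,
$V^\lambda/U$ is well founded for every $V$-normal $U\supseteq D$.
\item $\NOR_D$ is the forcing whose conditions are the normal filters on
$\lambda$ extending $D$, a larger filter being a stronger condition. For a
generic $G\subseteq\NOR_D$ let $U_G=\bigcup G$. We call $D$
\emph{$\NOR$-precipitous} if $V^\lambda/U_G$ is forced to be well founded.
\end{enumerate}
\end{definition}

If $D'$ is normal and $A\in(D')^+$, then $D'+A$ is normal. By density and
Fodor's lemma, $U_G$ is therefore a $V$-normal ultrafilter. So a semi-saturated
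filter is $\NOR$-precipitous.

\begin{theorem}
\label{main}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\mu^+$,
\item[(b)] $D$ is a normal filter on $\lambda$,
\item[(c)] $\{\delta<\lambda:\aleph_0<\cf(\delta)\ne\cf(\mu)\}\in D$.
\end{enumerate}
\Then\ every condition in $\NOR_D$ forces that $V^\lambda/U_G$ is ill founded.
\end{theorem}

\begin{conclusion}
\label{club}
Let $\lambda=\mu^+$.
\begin{enumerate}
\item If a normal filter $D$ on $\lambda$ is semi-saturated, or just
$\NOR$-precipitous, then
$S^\lambda_{\aleph_0}\cup S^\lambda_{\cf(\mu)}\in D$.
\item If $\lambda\ge\aleph_3$, then $D_\lambda$ is not semi-saturated, and not
even $\NOR$-precipitous.
\end{enumerate}
\end{conclusion}

\begin{remark}
\label{history}
\begin{enumerate}
\item Shelah \cite[Claim 2.5]{Sh755} proved that no normal filter containing
$S^\lambda_\kappa$ is semi-saturated, provided that $\kappa>\aleph_0$ and every
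function from $\kappa$ to $\lambda$ has Galvin--Hajnal rank below $\lambda$.
Using the revised GCH \cite{Sh460}, he obtained this conclusion for successor
$\lambda>\beth_\omega$ and all large enough regular $\kappa<\beth_\omega$. The
hypothesis on ranks is not provable: it fails if ${}^\kappa\kappa$ contains a
sequence of length $\lambda$ which increases modulo bounded sets.
\item If $2^\mu=\lambda$, then diamond holds for every normal $D$ concentrating
on cofinalities other than $\cf(\mu)$, including $\aleph_0$
\cite[Claim 2.5(1)]{Sh922}. By guessing well orderings one gets a function in
${}^\lambda\lambda$ which no canonical function bounds modulo $D$. So $D$ is not
semi-saturated, by \cite[Claim 2.3]{Sh755}.
\item A $\lambda^+$-saturated normal filter is semi-saturated, because every
$V$-normal ultrafilter extending it is generic for its quotient algebra. Such a
filter concentrates on $S^\lambda_{\cf(\mu)}$ by a theorem of Shelah
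\cite[Ch.~XIII]{Shb}; see \cite{GS} for the complete picture for the club
filter. Relative to a huge cardinal, such filters can exist on all $\aleph_n$,
$n\ge1$ \cite{Fo}. So the cofinality $\cf(\mu)$ has to be excluded in
\ref{main}.
\item From \cite{Sh755} we take the idea of restricting $\lambda^+$ increasing
functions to a ladder at $\delta$ and computing ranks, and also the way of
extending normal filters in \ref{basic}(3). Claim \ref{cover} is related to the
first step of the proof in \cite{Sh922}. The projections in \ref{descent} come
from Shelah's construction of exact upper bounds, see \cite{Shg}, \cite{AM}.

The difference lies in the use of the rank. In \cite{Sh755} it supplies a
function in ${}^\lambda\lambda$ above the canonical functions, so it has to be
less than $\lambda$. We show that every upper bound of the restricted functions
can be lowered, at the price of extending the filter. The ranks of these upper
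bounds then descend in the ultrapower, and their size does not matter.
\end{enumerate}
\end{remark}

We first recall the rank of Galvin and Hajnal \cite{GH}.

\begin{definition}
\label{rank}
Let $\kappa<\lambda$ be regular uncountable cardinals, and let
$A\subseteq\kappa$ be unbounded.
\begin{enumerate}
\item For $h,h'\in{}^\kappa\lambda$, let $h'<_Ah$ mean that $h'(i)<h(i)$ for
all large enough $i\in A$.
\item $\|h\|_A=\sup\{\|h'\|_A+1:h'<_Ah\}$.
\end{enumerate}
\end{definition}

The relation $<_A$ is well founded, since $\kappa$ has uncountable cofinality.
So $\|h\|_A$ is an ordinal. It depends only on $h\restriction A$.

\begin{claim}
\label{basic}
Let $\kappa,\lambda,A$ be as in \ref{rank}, and let $h\in{}^\kappa\lambda$.
\begin{enumerate}
\item If $B\subseteq A$ is unbounded, then $\|h\|_A\le\|h\|_B$.
\item If $\sigma<\kappa$ and $A$ is the disjoint union of
$\lk A^\zeta:\zeta<\sigma\rk$, then for some $\zeta$ the set $A^\zeta$ is
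unbounded and $\|h\|_{A^\zeta}=\|h\|_A$.
\item Assume that $D$ is a normal filter on $\lambda$, that $B_\alpha\in D^+$
for $\alpha<\lambda^+$, and that $B_\beta\setminus B_\alpha$ is bounded in
$\lambda$ whenever $\alpha<\beta$. \Then\ some $D'\in\NOR_D$ contains every
$B_\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) This follows by induction on $<_A$, as $h'<_Ah$ implies $h'<_Bh$.

(2) Let $w=\{\zeta<\sigma:A^\zeta\text{ is unbounded}\}$, a nonempty set. By
(1), it suffices to prove the following by induction on $\gamma$, for all $h$:
if $\|h\|_{A^\zeta}\ge\gamma$ for every $\zeta\in w$, then $\|h\|_A\ge\gamma$.

Let $\gamma'<\gamma$. For $\zeta\in w$ choose $h_\zeta<_{A^\zeta}h$ with
$\|h_\zeta\|_{A^\zeta}\ge\gamma'$. Let $h'$ agree with $h_\zeta$ on $A^\zeta$
for $\zeta\in w$, and be zero elsewhere. As $\sigma<\kappa=\cf(\kappa)$, we have
$h'<_Ah$. By the induction hypothesis $\|h'\|_A\ge\gamma'$, so
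$\|h\|_A>\gamma'$.

(3) The normal filters $D+B_\alpha$ increase with $\alpha$. Any $\lambda$
members of their union lie in one of them, so the union is a normal filter.
\end{proof}

Until the end of the proof of \ref{descent} we fix the following.
\begin{enumerate}
\item[(a)] $\lambda=\mu^+$, and $\kappa<\lambda$ is a regular uncountable
cardinal different from $\cf(\mu)$. Hence $\kappa<\mu$. We put
$S=S^\lambda_\kappa$.
\item[(b)] $\lk f_\alpha:\alpha<\lambda^+\rk$ is a sequence in
${}^\lambda\lambda$ such that for $\alpha<\beta$ we have
$f_\alpha(\gamma)<f_\beta(\gamma)$ for all large enough $\gamma<\lambda$. It
exists because any $\lambda$ functions are eventually dominated by a single one.
\item[(c)] For $\delta\in S$, the map $e_\delta:\kappa\to\delta$ is increasing
and cofinal, and $f^\delta_\alpha=f_\alpha\circ e_\delta\in{}^\kappa\lambda$.
\end{enumerate}
By (b) and (c),
\begin{enumerate}
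\item[$(*)_1$] if $\alpha<\beta<\lambda^+$, then
$f^\delta_\alpha<_\kappa f^\delta_\beta$ for all large enough $\delta\in S$.
\end{enumerate}
By (b) and the regularity of $\lambda$,
\begin{enumerate}
\item[$(*)_2$] if $\theta<\lambda$ and $\lk\alpha_\xi:\xi<\theta\rk$ is an
increasing sequence in $\lambda^+$, then for some $\varepsilon<\lambda$ the
sequence $\lk f_{\alpha_\xi}(\gamma):\xi<\theta\rk$ is increasing for every
$\gamma\in[\varepsilon,\lambda)$.
\end{enumerate}

\begin{definition}
\label{bound}
Let $D$ be a normal filter on $\lambda$ with $S\in D$.
\begin{enumerate}
\item A \emph{$D$-bound} is a sequence
$\bar b=\lk(A_\delta,h_\delta):\delta\in S\rk$ such that
\begin{enumerate}
\item[(a)] $A_\delta$ is an unbounded subset of $\kappa$ and
$h_\delta\in{}^\kappa\lambda$,
\item[(b)] $\{\delta\in S:f^\delta_\alpha<_{A_\delta}h_\delta\}\in D$ for every
$\alpha<\lambda^+$.
\end{enumerate}
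\item For such $\bar b$, let $r_{\bar b}(\delta)=\|h_\delta\|_{A_\delta}$ for
$\delta\in S$, and $r_{\bar b}(\delta)=0$ for $\delta\in\lambda\setminus S$.
\end{enumerate}
\end{definition}

A $D$-bound is a $D'$-bound for every $D'\in\NOR_D$. There is always a
$D$-bound: take $A_\delta=\kappa$, and let $h_\delta$ be constantly $\delta$.
Clause (b) holds because club many $\delta$ are closed under $f_\alpha$.

The next claim is where we use $\kappa\ne\cf(\mu)$. For a set of ordinals $X$,
note that $X\setminus\gamma=\{x\in X:x\ge\gamma\}$.

\begin{claim}
\label{cover}
Assume $\lk(A_\delta,h_\delta):\delta\in S\rk$ is a $D$-bound. \Then\ there are
$D_1$, $\chi$, $\lk A'_\delta:\delta\in S\rk$ and
$\lk X_{\delta,i}:\delta\in S,\ i<\kappa\rk$ such that
\begin{enumerate}
\item[(a)] $D_1\in\NOR_D$, and $\chi$ is a cardinal with $\kappa\le\chi<\mu$,
\item[(b)] $A'_\delta\subseteq A_\delta$ is unbounded and
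$\|h_\delta\|_{A'_\delta}=\|h_\delta\|_{A_\delta}$,
\item[(c)] $X_{\delta,i}\subseteq h_\delta(i)$ and $|X_{\delta,i}|\le\chi$,
\item[(d)] for every $\alpha<\lambda^+$, the filter $D_1$ contains
$$
Z_\alpha=\{\delta\in S:X_{\delta,i}\setminus f^\delta_\alpha(i)\ne\emptyset
\text{ for all large enough }i\in A'_\delta\}.
$$
\end{enumerate}
\end{claim}

\begin{proof}
Let $\lk\mu_\zeta:\zeta<\cf(\mu)\rk$ be an increasing sequence of ordinals,
cofinal in $\mu$, with $\mu_0\ge\kappa$.
\medskip

\noindent\underline{Case 1}: $\kappa<\cf(\mu)$.

Put $A'_\delta=A_\delta$. As $|h_\delta(i)|\le\mu$, we can write $h_\delta(i)$
as the union of a $\subseteq$-increasing sequence
$\lk X^\zeta_{\delta,i}:\zeta<\cf(\mu)\rk$ with
$|X^\zeta_{\delta,i}|\le|\mu_\zeta|$. Let
$$
Z^\zeta_\alpha=\{\delta\in S:X^\zeta_{\delta,i}\setminus f^\delta_\alpha(i)
\ne\emptyset\text{ for all large enough }i\in A_\delta\}.
$$
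Suppose $f^\delta_\alpha<_{A_\delta}h_\delta$. Since $\kappa<\cf(\mu)$, there is
a single $\zeta$ such that $f^\delta_\alpha(i)\in X^\zeta_{\delta,i}$ for all
large enough $i\in A_\delta$. Hence $\bigcup_\zeta Z^\zeta_\alpha\in D$ for each
$\alpha$. By $\lambda$-completeness, for each $\alpha$ some $Z^\zeta_\alpha$ is
in $D^+$. Fix a $\zeta$ which works for unboundedly many $\alpha<\lambda^+$.

By $(*)_1$, the set $Z^\zeta_\beta\setminus Z^\zeta_\alpha$ is bounded whenever
$\alpha<\beta$. So $Z^\zeta_\alpha\in D^+$ for all $\alpha$, and
\ref{basic}(3) gives $D_1\in\NOR_D$ containing all these sets. Take
$\chi=|\mu_\zeta|$ and $X_{\delta,i}=X^\zeta_{\delta,i}$.
\medskip

\noindent\underline{Case 2}: $\cf(\mu)<\kappa$.

Now $\mu$ is singular, so every ordinal below $\lambda$ has cofinality less than
$\mu$. Let $A^\zeta_\delta$ be the set of $i\in A_\delta$ for which $\zeta$ is
least with $\cf(h_\delta(i))\le\mu_\zeta$. By \ref{basic}(2), for each
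$\delta\in S$ there is $\zeta(\delta)<\cf(\mu)$ such that
$A^{\zeta(\delta)}_\delta$ is unbounded and
$\|h_\delta\|_{A^{\zeta(\delta)}_\delta}=\|h_\delta\|_{A_\delta}$. Put
$A'_\delta=A^{\zeta(\delta)}_\delta$.

By $\lambda$-completeness there is $\zeta$ such that
$Y=\{\delta\in S:\zeta(\delta)=\zeta\}\in D^+$. Let $D_1=D+Y$ and
$\chi=|\mu_\zeta|$. For $\delta\in Y$ and $i\in A'_\delta$, let $X_{\delta,i}$
be a cofinal subset of $h_\delta(i)$ of size at most $\chi$. In all other cases
let $X_{\delta,i}=\emptyset$. Every $\delta\in Y$ with
$f^\delta_\alpha<_{A_\delta}h_\delta$ belongs to $Z_\alpha$, so (d) holds.
\end{proof}

\begin{claim}
\label{descent}
Assume $\bar b$ is a $D$-bound. \Then\ there are $D'\in\NOR_D$ and a $D'$-bound
$\bar b'$ such that
$$
\{\delta\in S:r_{\bar b'}(\delta)<r_{\bar b}(\delta)\}\in D'.
$$
\end{claim}

\begin{proof}
Let $\bar b=\lk(A_\delta,h_\delta):\delta\in S\rk$, and let
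$D_1,\chi,A'_\delta,X_{\delta,i},Z_\alpha$ be given by \ref{cover}. Put
$\theta=\chi^+$. Thus $\theta$ is regular and $\kappa<\theta<\lambda$. Define
$p^\delta_\alpha\in{}^\kappa\lambda$ by
$$
p^\delta_\alpha(i)=\min\big((X_{\delta,i}\setminus f^\delta_\alpha(i))
\cup\{h_\delta(i)\}\big).
$$
For fixed $\delta$ and $i$, this is a weakly increasing function of the ordinal
$f^\delta_\alpha(i)$, and it has at most $\chi$ possible values. By clauses (c)
and (d) of \ref{cover},
\begin{enumerate}
\item[$\boxtimes_1$] if $\delta\in Z_\alpha$, then
$f^\delta_\alpha(i)\le p^\delta_\alpha(i)<h_\delta(i)$ for all large enough
$i\in A'_\delta$.
\end{enumerate}
Write $p=^*p'$ if $p(i)=p'(i)$ for all large enough $i<\kappa$. We show:
\begin{enumerate}
\item[$\boxtimes_2$] for every $\beta<\lambda^+$ of cofinality $\theta$ there
are $t(\beta)<\beta$, a set $Y_\beta\in D_1^+$ included in $S$, and an unbounded
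$W_\beta\subseteq\beta$, such that
$$
\alpha\in W_\beta\ \wedge\ \delta\in Y_\beta\quad\Rightarrow\quad
p^\delta_\alpha=^*p^\delta_{t(\beta)}.
$$
\end{enumerate}
Let $\lk\alpha_\xi:\xi<\theta\rk$ be increasing and cofinal in $\beta$, and let
$\varepsilon$ be given by $(*)_2$. Consider $\delta\in S$ above $\varepsilon$.
All large enough $i<\kappa$ satisfy $e_\delta(i)\ge\varepsilon$. For each such
$i$, the sequence $\lk p^\delta_{\alpha_\xi}(i):\xi<\theta\rk$ is weakly
increasing and takes fewer than $\theta$ values, so it is eventually constant.
As $\kappa<\theta$, there is $\xi(\delta)<\theta$ from which all these sequences
are constant.

As $\theta<\lambda$ and $D_1$ is $\lambda$-complete, for some $\xi_*<\theta$ the
set
$$
Y_\beta=\{\delta\in S:\delta>\varepsilon\text{ and }\xi(\delta)=\xi_*\}
$$
is in $D_1^+$. Put $t(\beta)=\alpha_{\xi_*}$ and
$W_\beta=\{\alpha_\xi:\xi_*\le\xi<\theta\}$. This proves $\boxtimes_2$.

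By Fodor's lemma on $\lambda^+$, there is $\alpha_*$ such that
$t(\beta)=\alpha_*$ for unboundedly many $\beta\in S^{\lambda^+}_\theta$. Let
$$
h'_\delta=p^\delta_{\alpha_*},\qquad
B_\alpha=\{\delta\in S:f^\delta_\alpha<_{A'_\delta}h'_\delta\}.
$$
Next we show:
\begin{enumerate}
\item[$\boxtimes_3$] $B_\alpha\in D_1^+$ for every $\alpha<\lambda^+$.
\end{enumerate}
Choose $\beta>\alpha$ with $t(\beta)=\alpha_*$, and then $\alpha'\in W_\beta$
above $\alpha$. The set $Y_\beta\cap Z_{\alpha'}$ is in $D_1^+$. For every large
enough $\delta$ in this set, $(*)_1$, $\boxtimes_1$ and $\boxtimes_2$ give
$$
f^\delta_\alpha(i)<f^\delta_{\alpha'}(i)\le p^\delta_{\alpha'}(i)
=p^\delta_{\alpha_*}(i)=h'_\delta(i)
$$
for all large enough $i\in A'_\delta$. So these $\delta$ belong to $B_\alpha$,
which proves $\boxtimes_3$.

By $(*)_1$ the sets $B_\alpha$ decrease modulo bounded sets. So \ref{basic}(3)
gives $D'\in\NOR_{D_1}$ containing all of them. This says that
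$\bar b'=\lk(A'_\delta,h'_\delta):\delta\in S\rk$ is a $D'$-bound. Finally,
$Z_{\alpha_*}\in D'$, and for $\delta\in Z_{\alpha_*}$ we have
$h'_\delta<_{A'_\delta}h_\delta$ by $\boxtimes_1$. For these $\delta$, using
\ref{cover}(b),
$$
r_{\bar b'}(\delta)=\|h'_\delta\|_{A'_\delta}<\|h_\delta\|_{A'_\delta}
=\|h_\delta\|_{A_\delta}=r_{\bar b}(\delta).\qedhere
$$
\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $G\subseteq\NOR_D$ be generic. There are at most $\mu$ regular cardinals
below $\lambda$. So, by $\lambda$-completeness and density, some member of $G$
contains $S=S^\lambda_\kappa$ for a regular uncountable $\kappa\ne\cf(\mu)$. Fix
in $V$ the objects $f_\alpha,e_\delta$ for this $\kappa$. In $V[G]$ let
$$
R=\{r_{\bar b}/U_G:\bar b\in V\text{ is a $D_0$-bound for some }D_0\in G
\text{ with }S\in D_0\}.
$$
This is a nonempty set of ordinals of $V^\lambda/U_G$.

Let $\bar b$ be a $D_0$-bound with $D_0\in G$. It is also a bound for every
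normal extension of $D_0$. So by \ref{descent}, the conditions $D'$ having a
$D'$-bound $\bar b'$ with $r_{\bar b'}<r_{\bar b}$ modulo $D'$ are dense among
the extensions of $D_0$. One of them belongs to $G$. Hence $R$ has no least
member.
\end{proof}

\begin{proof}[Proof of \ref{club}]
(1) Otherwise the set $T$ in \ref{main}(c) is in $D^+$. By \ref{main} applied to
$D+T$, this condition of $\NOR_D$ forces that the ultrapower is ill founded.

(2) The cardinals $\aleph_1$ and $\aleph_2$ are below $\lambda$, and one of
them, say $\kappa$, differs from $\cf(\mu)$. As $S^\lambda_\kappa$ is
stationary, part (1) applies.
\end{proof}

\section{On the club filter on $\aleph_2$}

The proof of \ref{descent} needs regular cardinals
$\aleph_0<\kappa<\theta<\lambda$, so it says nothing about $\aleph_2$. Here we
use a different argument. On sharps and uniform indiscernibles see \cite{Ka} and
\cite[Ch.~3]{W}.

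\begin{definition}
\label{u2}
\begin{enumerate}
\item For a set of ordinals $x$ and an ordinal $\gamma$, let $s(x,\gamma)$ be
the least cardinal of $L[x]$ above $\gamma$.
\item $u_2=\sup\{s(x,\omega_1):x\subseteq\omega\}$.
\end{enumerate}
\end{definition}

Thus $u_2\le\aleph_2$. If every real has a sharp, then $u_2$ is the second
uniform indiscernible, and it equals the projective ordinal
$\boldsymbol\delta^1_2$.

\begin{theorem}
\label{aleph2}
Assume
\begin{enumerate}
\item[(a)] there is a measurable cardinal,
\item[(b)] $D_{\aleph_2}$ is semi-saturated.
\end{enumerate}
\Then\ $u_2<\aleph_2$.
\end{theorem}

\begin{conclusion}
\label{one}
If there is a measurable cardinal, then $D_\lambda$ is semi-saturated for at
most one successor cardinal $\lambda$, which is $\aleph_1$ or $\aleph_2$.
\end{conclusion}

The following claim and its proof are Woodin's. See \cite[Theorem 3.17]{W} for
the saturated case, and \cite[Ch.~4]{W} for iterations by arbitrary normal
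ultrafilters. We include the argument in the form we need.

\begin{claim}
\label{woodin}
Assume $\kappa$ is measurable and $D_{\aleph_1}$ is semi-saturated. \Then\
$u_2=\aleph_2$.
\end{claim}

\begin{proof}
An \emph{iteration} of a model $M$, of length $\gamma$, is a commuting system
$\lk M_\xi,j_{\xi,\eta}:\xi\le\eta\le\gamma\rk$ with $M_0=M$. Here $M_{\xi+1}$
is the ultrapower of $M_\xi$ by an $M_\xi$-normal ultrafilter on its $\omega_1$,
and direct limits are taken at limit stages. Ill-founded models are allowed. If
$M$ is a model of ZFC and $\chi\ge\aleph_2^M$ is regular in $M$, then $H(\chi)^M$
is closed under the $\omega_1^M$-sequences of $M$. So iterations of $M$
correspond to iterations of $H(\chi)^M$, the models of the latter being the
images of $H(\chi)^M$.

Let $\Phi(\gamma,\nu)$ say that, in some generic extension, $V$ has an iteration
of length $\gamma$ with an infinite descending sequence below
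$j_{0,\gamma}(\nu)$. We use the following absoluteness.
\begin{enumerate}
\item[$(*)$] Let $M$ be a transitive model of ZFC in a generic extension $V'$ of
$V$, and let $\gamma,\nu\in M$. If in $V'$ there is an iteration of $M$ of
length $\gamma$ which is ill founded below $j_{0,\gamma}(\nu)$, then
$M\models\Phi(\gamma,\nu)$.
\end{enumerate}
Indeed, take an $M$-regular $\chi>\gamma,\nu,\omega_1^M$. Let $g$ be generic over
$V'$ for the collapse of $H(\chi)^M$ to be countable. The existence of such an
iteration of $H(\chi)^M$ is $\Sigma^1_1$ in a real of $M[g]$. It holds in
$V'[g]$, and hence in $M[g]$.
\medskip

\noindent\underline{Step 1}: $\Phi(\gamma,\nu)$ fails for all $\gamma,\nu$.

Otherwise let $(\gamma,\nu)$ be the lexicographically least pair satisfying
$\Phi$, and take a witnessing iteration. The models $M_\xi$ for $\xi<\gamma$ are
well founded, and we take them to be transitive. By semi-saturation and
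elementarity, each of them satisfies $\forall\nu'\,\neg\Phi(1,\nu')$. So by $(*)$
the ordinal $\gamma$ is a limit.

The first member of the descending sequence is then $j_{\xi,\gamma}(\nu')$ for
some $\xi<\gamma$ and $\nu'<j_{0,\xi}(\nu)$. Let $\xi+\gamma'=\gamma$. By $(*)$
we have $M_\xi\models\Phi(\gamma',\nu')$. But
$\gamma'\le\gamma\le j_{0,\xi}(\gamma)$, so $(\gamma',\nu')$ is lexicographically
below $(j_{0,\xi}(\gamma),j_{0,\xi}(\nu))$. This contradicts the elementarity of
$j_{0,\xi}$.

It follows that $\Phi$ also fails for all pairs in the sense of $V_\kappa$.
\medskip

\noindent\underline{Step 2}: An iterable countable model.

Fix $\alpha<\omega_2$, and expand $V_\kappa$ by Skolem functions and a constant
for $\alpha$. By Rowbottom's theorem, a function from $[\kappa]^n$ to a set of
size less than $\kappa$ is constant on the $n$-subsets of a set of normal measure
one. So there is $Z\in[\kappa]^\kappa$ such that any Skolem term which takes a
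value in $H(\aleph_2)$ on one increasing tuple from $Z$ takes this value on all
of them.

Let $X\prec V_\kappa$ be the Skolem hull of $Z$. Then $X_0=X\cap H(\aleph_2)$ is
a countable elementary submodel of $H(\aleph_2)$ containing $\alpha$. The
transitive collapse $P$ of $X$ has height $\kappa$, and $N=H(\aleph_2)^P$ is the
collapse of $X_0$. By Step 1 and $(*)$ for $P$, in every generic extension, every
iteration of $N$ of length $\omega_1^V$ is well founded.
\medskip

\noindent\underline{Step 3}: One such iteration has a last model of height above
$\alpha$.

Define $X_\xi\prec H(\aleph_2)$ for $\xi\le\omega_1$, taking unions at limits.
For $\xi<\omega_1$ put $\delta_\xi=X_\xi\cap\omega_1$ and
$$
X_{\xi+1}=\{f(\delta_\xi):f\in X_\xi\text{ is a function with domain }\omega_1\}.
$$
The collapse of $X_{\xi+1}$ is the ultrapower of the collapse of $X_\xi$ by the
image of $\{A\in X_\xi:\delta_\xi\in A\subseteq\omega_1\}$. This ultrafilter is
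normal over that model, because $\delta_\xi\subseteq X_\xi$. So the collapses
form an iteration of $N$. The $\delta_\xi$ increase, hence
$\omega_1\subseteq X_{\omega_1}$, and hence $\alpha+1\subseteq X_{\omega_1}$.
\medskip

\noindent\underline{Step 4}: Boundedness.

Let $x\subseteq\omega$ code $N$. Let $g\subseteq\Col(\omega,\omega_1)$ be generic,
and let $z\in L[x][g]$ be a real coding $\omega_1^V$. In $V[g]$, consider the
orderings of $\omega$ which are isomorphic to the ordinals of the last model of
an iteration of $N$ of length $\omega_1^V$. They form a $\Sigma^1_1(x,z)$ set,
and they are well orderings by Step 2. By the $\Sigma^1_1$ boundedness theorem,
their order types are recursive in $(x,z)$, and so countable in $L[x][g]$. By
Step 3, $\alpha$ is countable in $L[x][g]$. Therefore $\alpha<s(x,\omega_1^V)$.
\end{proof}

We now show that $u_2=\aleph_2$ cannot hold together with its analogue one
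cardinal higher. The first paragraph of the proof is the usual comparison of
$u_2$ with $u_3$; compare the remark on weakly inaccessible cardinals in
\cite{FW}.

\begin{claim}
\label{higher}
Assume
\begin{enumerate}
\item[(a)] every subset of $\omega_1$ has a sharp,
\item[(b)] $u_2=\aleph_2$.
\end{enumerate}
\Then\ $\sup\{s(A,\omega_2):A\subseteq\omega_1\}<\omega_3$.
\end{claim}

\begin{proof}
If $a,b$ are bounded subsets of $\omega_1$, then $\omega_1$ and $\omega_2$ are
Silver indiscernibles for $L[a,b]$. Hence
\begin{enumerate}
\item[$\boxtimes$] $s(a,\omega_1)<s(b,\omega_1)$ if and only if
$s(a,\omega_2)<s(b,\omega_2)$.
\end{enumerate}
So for $y\subseteq\omega$, the ordinal $s(y,\omega_2)$ is determined by
$s(y,\omega_1)$. By (a) we have $s(y,\omega_1)<\omega_2$ and
$s(y,\omega_2)<\omega_3$. It follows that
$\sup\{s(y,\omega_2):y\subseteq\omega\}<\omega_3$.

It remains to find, for each $A\subseteq\omega_1$, a real $y$ with
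$s(A,\omega_2)<s(y,\omega_2)$. The ordinals $s(A\cap i,\omega_1)$ for
$i<\omega_1$ are bounded in $\omega_2$. By (b) there is $y\subseteq\omega$ such
that $s(y,\omega_1)$ is above all of them. By $\boxtimes$,
\begin{equation}
\label{small}
s(A\cap i,\omega_2)<s(y,\omega_2)\quad\text{for every }i<\omega_1.
\end{equation}

Let $\mathfrak A=(L_{\omega_3}[A,y],\in,A,y)$. Let $I$ be the set of Silver
indiscernibles for $L[A,y]$ below $\omega_3$. They are indiscernible in
$\mathfrak A$ with parameters from $\omega_1$. Moreover $\omega_2\in I$,
$|I\cap\omega_2|=\aleph_2$ and $|I|=\aleph_3$. If a Skolem term, applied to
countable ordinals and an increasing tuple from $I$, has a countable ordinal as
its value, then that value does not depend on the tuple. So there is an infinite
$i<\omega_1$ such that the Skolem hull of $i\cup I$ in $\mathfrak A$ meets
$\omega_1$ exactly in $i$.

By condensation, the inverse of the collapse of this hull is an elementary
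embedding
$$
k:(L_{\omega_3}[A\cap i,y],\in,A\cap i,y)\longrightarrow\mathfrak A .
$$
The hull contains $\omega_2$ and $\aleph_2$ many smaller ordinals, so
$k(\omega_2)=\omega_2$. Both structures compute the relevant values of
$s(\cdot,\omega_2)$ correctly. Applying $k$ to \eqref{small} gives
$s(A,\omega_2)<s(y,\omega_2)$.
\end{proof}

\begin{proof}[Proof of \ref{aleph2}]
Let $\lambda=\aleph_2^V$, and let $g\subseteq\Col(\omega,\omega_1)$ be generic.
In $V[g]$ we have $\aleph_1=\lambda$ and $\aleph_2=\aleph_3^V$. There is still a
measurable cardinal, as the forcing is small.

We claim that $D_\lambda$ is semi-saturated in $V[g]$. Let $U$ be a
$V[g]$-normal ultrafilter on $\lambda$ in a further generic extension. Then
$U\cap V$ is $V$-normal, and so it extends the club filter of $V$. Let
$F\in V[g]$ be an ordinal valued function on $\lambda$, with name $\dot F$. The
sets
$$
\{\delta<\lambda:p\text{ decides }\dot F(\delta)\},\qquad p\in g,
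$$
form a countable cover of $\lambda$ in $V[g]$. So one of them belongs to $U$, and
on this set $F$ agrees with a function from $V$. Thus the ordinals of
$V[g]^\lambda/U$ are isomorphic to those of $V^\lambda/(U\cap V)$, which are well
ordered by (b).

By \ref{woodin} in $V[g]$,
$$
\sup\{s(x,\lambda):x\in\mathcal P(\omega)^{V[g]}\}=\aleph_3^V.
$$
Every such $x$ has a name coded by some $A\subseteq\omega_1^V$ in $V$, and then
$x\in L[A][g]$. The forcing has size less than $\lambda$ in $L[A]$, so
$s(A,\lambda)$ remains a cardinal in $L[A][g]$. Hence
$s(x,\lambda)\le s(A,\lambda)$. We conclude that in $V$,
$$
\sup\{s(A,\omega_2):A\subseteq\omega_1\}=\omega_3.
$$
By (a), every subset of $\omega_1$ has a sharp. So \ref{higher} gives
$u_2<\aleph_2$.
\end{proof}

\begin{proof}[Proof of \ref{one}]
By \ref{club}(2), only $\aleph_1$ and $\aleph_2$ are possible. By \ref{woodin}
and \ref{aleph2}, they exclude each other.
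\end{proof}

\begin{remark}
The following cases are not settled here.
\begin{enumerate}
\item We do not know whether ZFC proves that $D_{\aleph_2}$ is not
semi-saturated. In a counterexample $2^{\aleph_1}>\aleph_2$, by
\ref{history}(2). If it has a measurable cardinal, then also $u_2<\aleph_2$, and
$D_{\aleph_1}$ is not semi-saturated.
\item We do not know whether the cofinality $\aleph_0$ is a real exception in
\ref{club}(1) when $\cf(\mu)>\aleph_0$. The consistency of the semi-saturation of
$D_{\aleph_2}+S^{\aleph_2}_{\aleph_0}$ is attributed to Woodin in \cite{Sh755}.
We have not used that statement; by \ref{history}(2), any model of it satisfies
$2^{\aleph_1}>\aleph_2$.
\item The proof of \ref{main} does not apply to weakly inaccessible $\lambda$.
Also, the descending ranks may be larger than $\lambda$. So we do not claim that
some function in ${}^\lambda\lambda$ escapes all the canonical functions.
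\end{enumerate}
\end{remark}

\end{document}
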